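\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dist}{dist}

\title{Classification of nested-product self-dualities\\ for asymmetric particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carinci, Franceschini and Groenevelt proved that ASEP$(q,\theta)$ and ASIP$(q,\theta)$ are self-dual with respect to nested products of $q$-Krawtchouk and $q$-Meixner polynomials. They conjectured that these, with the trivial and the triangular dualities, exhaust the self-duality functions of nested-product form. We prove the conjecture on every lattice with at least two sites, under a non-degeneracy condition which we show cannot be omitted. We also classify the processes. On five or more sites, a system with arbitrary homogeneous nearest-neighbour rates has a non-trivial duality of this kind only if it is ASEP$(q,\theta)$, ASIP$(q,\theta)$, one of their symmetric versions, or a system of independent walkers. Finally, for dualities of ASEP$(q,\theta)$ and ASIP$(q,\theta)$ that hold bond by bond we need neither non-degeneracy nor a product structure: all of them are superpositions of the $q$-orthogonal ones.
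\end{abstract}

\section{Introduction}

This paper concerns the generalized asymmetric exclusion process ASEP$(q,\theta)$ and the asymmetric inclusion process ASIP$(q,\theta)$ on a finite chain with closed boundaries. Both were constructed by Carinci, Giardin\`a, Redig and Sasamoto \cite{CGRS,CGRS1} from representations of $\mathcal U_q(\mathfrak{sl}_2)$. Both have a \emph{triangular} self-duality function, extending the one found by Sch\"utz \cite{Sch} for the usual ASEP. This function is a \emph{nested product}: as in the G\"artner transform \cite{Gar}, the factor attached to a site depends on the number of particles on one side of that site.

Symmetric systems have, besides the triangular dualities \cite{GKRV}, dualities given by products of orthogonal polynomials \cite{FG,RS,CFGGR}. Their asymmetric analogues were discovered by Carinci, Franceschini and Groenevelt \cite{CFG}. They are nested products of $q$-Krawtchouk polynomials for ASEP$(q,\theta)$ and of $q$-Meixner polynomials for ASIP$(q,\theta)$. This result has since been extended to several species \cite{BBK,FKZ}, and to site-dependent parameters and dynamic models, where $q$-Racah and Askey--Wilson polynomials appear \cite{GW,Wag}.

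All these extensions are existence theorems. In the symmetric setting a converse is known. Redig and Sau \cite{RS} considered symmetric rates of the form $u(x_i)v(x_j)$ and products of one-site functions that equal $1$ at empty dual sites. They found all self-duality functions of this type, and showed that non-trivial ones exist only for exclusion, inclusion and independent walkers. It was conjectured in \cite[Introduction and Remark 3.9]{CFG} that the nested-product self-dualities of ASEP$(q,\theta)$ and ASIP$(q,\theta)$ admit a similar description. To our knowledge the question has remained open.

We prove the conjecture and turn the main theorems of \cite{CFG} into a characterization, both of the functions (Theorem \ref{t:functions}) and of the processes (Theorem \ref{t:processes}). The one-site factors are arbitrary and may change from site to site. The rates in Theorem \ref{t:processes} are not assumed to be factorized or reversible. The conjecture does need a non-degeneracy hypothesis, as Proposition \ref{p:counter} shows. If the duality is required to hold for each bond separately, we remove that hypothesis and determine all self-duality functions, of product form or not (Theorems \ref{t:linear} and \ref{t:curve}).

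The idea of starting from a single dual particle comes from \cite{RS}. From there on we rely on finite speed of propagation for the duality equation and on an induction over the leftmost dual particle. For the exclusion process, the dimension count in Theorem \ref{t:linear} is a form of the higher-spin Schur--Weyl duality of Flores and Peltola \cite[Proposition 1.3 and Theorem 1.4]{FP}, and we do not claim it as new. We give an elementary proof that covers both processes.

\subsection{Organization of the paper}
Section \ref{s:models} defines the models and recalls the known dualities. The results are stated in Section \ref{s:main}. Section \ref{s:functions} classifies the nested products and Section \ref{s:processes} the processes. Section \ref{s:bond} treats bondwise dualities and gives the counterexample. The Appendix contains a $q$-hypergeometric identity.

\section{The models}\label{s:models}

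\subsection{Notation}
The lattice is $\{1,\dots,L\}$ with $L\ge2$. Occupation numbers lie in a set $S$, which is either $\{0,\dots,s\}$ with $s\ge1$, or $\N=\{0,1,\dots\}$, in which case we put $s=\infty$. We write $\Omega_L=S^L$ and $\Theta=sL$. The configuration with one particle at $i$ is $\delta_i$. We set $x^{i,k}=x-\delta_i+\delta_k$ and $x_{\le j}=(x_1,\dots,x_j)$. The particle-mass functions are
\[
N_i^-(x)=\sum_{k\le i}x_k,\qquad N_i^+(x)=\sum_{k\ge i}x_k,\qquad N(x)=\sum_k x_k ,
\]
and we abbreviate $h_i=N_i^-(x)$. Let $\Omega_{L,N}=\{x:N(x)=N\}$. We call $\Omega_{L,N}\times\Omega_{L,M}$ the \emph{sector} $(N,M)$. For $n\neq0$, $j(n)$ is the leftmost occupied site of $n$.

For $Q>0$ let $\{a\}_Q=(1-Q^a)/(1-Q)$, with $\{a\}_1=a$, and let $(y)_k=\prod_{i=0}^{k-1}(1-yQ^i)$.

\subsection{Nearest-neighbour systems}
A \emph{nearest-neighbour system} has generator $\cL=\sum_{i=1}^{L-1}\cL_i$, where
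\[
\cL_if(x)=c^+(x_i,x_{i+1})[f(x^{i,i+1})-f(x)]+c^-(x_i,x_{i+1})[f(x^{i+1,i})-f(x)] .
\]
A rate is assumed to be positive if the jump leads to an element of $\Omega_L$, and zero otherwise. The process is then irreducible on each finite set $\Omega_{L,N}$, so $\cL f=0$ forces $f$ to be a function of $N(x)$. For the one-particle rates we write
\[
p=c^+(1,0),\qquad r=c^-(0,1),\qquad \tau=r/p .
\]

\begin{definition}
For a real function $D(x,n)$ let $\Gamma_iD=\cL_i^xD-\cL_i^nD$, where the superscript indicates the variable acted on. We call $D$ a \emph{self-duality function} if $\sum_i\Gamma_iD=0$. It is \emph{bondwise} if $\Gamma_iD=0$ for every $i$.
\end{definition}

Since sectors are finite, the first condition is equivalent to the usual relation $\mathbb E_xD(x(T),n)=\mathbb E_nD(x,n(T))$ for all $T>0$. The second says that this relation survives when the bonds are given arbitrary speeds. Both conditions can be checked sector by sector. Both are preserved under multiplication by a function of $N(x)$ and $N(n)$.

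\subsection{The ASEP$(q,\theta)$ and the ASIP$(q,\theta)$}
Let $q\in(0,1)$. For ASEP$(q,\theta)$ take $\sigma=-1$ and $S=\{0,\dots,\theta\}$. For ASIP$(q,\theta)$ take $\sigma=+1$, $\theta>0$ and $S=\N$. With $Q=q^2$ and $t=Q^{\sigma\theta}$, the rates are
\begin{equation}\label{rates}
c^+(a,b)=p\,\{a\}_Q\,\frac{Q^{-b}-t}{1-t},\qquad
c^-(a,b)=\frac pt\,\{b\}_{1/Q}\,\frac{1-tQ^a}{1-t}.
\end{equation}
The constant $p>0$ fixes the time scale; it equals $\sigma q(1-t)/(1-Q)$ in \cite{CFG}. Each $\cL_i$ is in detailed balance with the positive measure
\[
\mu(x)=\prod_i t^{ix_i}\,|(t)_{x_i}|/(Q)_{x_i}.
\]
Formula \eqref{rates} also makes sense for $q>1$, where it gives the mirror images of these processes.

\subsection{The known self-duality functions}
For $a,b\in S$ define the following polynomial in $u$, of degree exactly $\min(a,b)$:
\[
\varphi(a,b;u)=\sum_{k=0}^{\min(a,b)}\frac{(Q^{-a})_k(Q^{-b})_k}{(t)_k(Q)_k}\,u^k .
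\]
For $z\in\R$ put
\[
D_z(x,n)=\prod_{i=1}^L\varphi\big(x_i,n_i;z\,t^{1-i}Q^{N_i^+(n)-N^-_{i-1}(x)}\big),\qquad
D_\infty(x,n)=\lim_{z\to\infty}z^{-N(n)}D_z(x,n).
\]
Theorems 3.2 and 3.4 of \cite{CFG} state that $D_z$ is a self-duality function, orthogonal with respect to a reversible measure, when $z=-\sigma q^{1-\sigma\theta}/\alpha$ and $\alpha$ lies in a certain interval. These are the $q$-Krawtchouk ($\sigma=-1$) and $q$-Meixner ($\sigma=+1$) dualities. The function $D_0=1$ is trivial. The function $D_\infty$ is the triangular duality of \cite{CGRS,CGRS1}, up to a factor depending on the masses (compare \cite[Section 6.2]{CFG}).

We use three properties, valid for $z\in\R\cup\{\infty\}$.
\begin{itemize}
\item[(D1)] $D_z$ is a bondwise self-duality function. Indeed, jumps across bond $i$ affect only the factors $i$ and $i+1$. These form the function $D_{z'}$ for $L=2$, with $z'=zt^{1-i}Q^{N^+_{i+2}(n)-h_{i-1}}$. The result of \cite{CFG} for $L=2$ extends to all $z'$ because it is a polynomial identity.
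\item[(D2)] The $i$-th factor of $D_z$ equals $1$ if $n_i=0$. For finite $z$ it also equals $1$ if $x_i=0$. For $z=\infty$ it is non-zero exactly when $x_i\ge n_i$, and then has sign $\sigma^{n_i}$.
\item[(D3)] $D_\infty(x,\delta_1)=(Q^{-x_1}-1)/(1-t)$, and $D_z(x,\delta_1)=1+zD_\infty(x,\delta_1)$ for finite $z$.
\end{itemize}

\section{Main results}\label{s:main}

The conjecture in \cite{CFG} is stated informally. We use the following definition, modelled on the functions of that paper.

\begin{definition}\label{d:nested}
A \emph{nested product} is a function on $\Omega_L\times\Omega_L$ of the form
\[
D(x,n)=\prod_{i=1}^Ld_i\big(x_i,n_i;N^-_{i-1}(x),N^+_{i+1}(n)\big)
\]
with arbitrary real functions $d_i$. It is \emph{non-degenerate} if $D(x,0)\ne0$ for all $x$ and $D$ does not vanish identically on any non-empty set $\Omega_L\times\Omega_{L,M}$. A non-degenerate nested product is \emph{non-trivial} if $D(x,\delta_1)/D(x,0)$ is not constant.
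\end{definition}

\subsection*{Classification of the duality functions}

\begin{theorem}\label{t:functions}
Consider \textup{ASEP}$(q,\theta)$ or \textup{ASIP}$(q,\theta)$ on $L\ge2$ sites. The non-degenerate nested products that are self-duality functions are exactly
\[
D(x,n)=F(N(x))\,G(N(n))\,D_z(x,n),\qquad z\in\R\cup\{\infty\},
\]
where $F$ and $G$ have no zeros. If instead of non-degeneracy one assumes $d_i(\cdot,0;\cdot,\cdot)=1$ for all $i$, every such self-duality function still has this form, with $F=1$ and with $G$ allowed to vanish.
\end{theorem}

\begin{remark}
The second assumption is the normalization used in \cite{RS}. The theorem requires only the duality relation for the full generator, on one fixed lattice. It also applies to any function that becomes a nested product of this kind after division by a nowhere vanishing function of $N(x)$ and $N(n)$. Both forms of the triangular duality used in \cite{CFG} are of this type.
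\end{remark}

\subsection*{Classification of the processes}

\begin{theorem}\label{t:processes}
Let $L\ge5$. A nearest-neighbour system has a self-duality function that is a non-trivial, non-degenerate nested product if and only if it is one of the following:
\begin{itemize}
\item[(i)] \textup{ASEP}$(q,\theta)$ or \textup{ASIP}$(q,\theta)$, with rates \eqref{rates} for some $q>0$, $q\ne1$;
\item[(ii)] symmetric exclusion or inclusion, $c^+(a,b)=pa(1+\sigma b/\theta)$ and $c^-(a,b)=pb(1+\sigma a/\theta)$;
\item[(iii)] independent walkers with any drift, $c^+(a,b)=pa$ and $c^-(a,b)=rb$.
\end{itemize}
\end{theorem}

We do not know whether the bound $L\ge5$ is optimal.

\subsection*{Bondwise dualities}
For the rest of this section the process is ASEP$(q,\theta)$ or ASIP$(q,\theta)$. It is convenient to rescale the parameter and set
\[
P_u(x,n)=\prod_{i=1}^L\varphi\big(x_i,n_i;u\,t^{1-i}Q^{-N^-_{i-1}(x+n)}\big).
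\]
This function is symmetric in $x$ and $n$, and $D_z=P_{zQ^{N(n)}}$. On the sector $(N,M)$ define
\[
K=\min(N,M,\Theta-N,\Theta-M),\qquad
\widetilde P_u=\begin{cases}P_u,&N+M\le\Theta,\\ P_u\big/(uQ^{\Theta-N-M})_{N+M-\Theta},&N+M>\Theta.\end{cases}
\]
The second case occurs only for exclusion. By Lemma \ref{l:heine}, $\widetilde P_u$ is a polynomial in $u$ of degree at most $K$. We write
\[
\widetilde P_u=\sum_{k=0}^Ku^kE_k,\qquad \widetilde P_\infty=E_K .
\]

\begin{theorem}\label{t:linear}
Let $L\ge2$. The space $\cB_{N,M}$ of all bondwise self-duality functions on the sector $(N,M)$ has basis $E_0,\dots,E_K$. Equivalently, the functions $\widetilde P_u$ at any $K+1$ distinct real values of $u$ form a basis.
\end{theorem}

A \emph{generalized nested product} is a product whose $i$-th factor is an arbitrary function of $x_i$, $n_i$ and all four masses $N^-_{i-1}(x)$, $N^+_{i+1}(x)$, $N^-_{i-1}(n)$, $N^+_{i+1}(n)$. No non-degeneracy is required. For instance, the diagonal duality $\mathbf 1_{x=n}/\mu(x)$ is of this form.

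\begin{theorem}\label{t:curve}
Let $L\ge4$. A bondwise self-duality function is a generalized nested product if and only if, on each sector, it is a multiple of $\widetilde P_u$ for some $u\in\R\cup\{\infty\}$, which may depend on the sector.
\end{theorem}

The bound $L\ge4$ is sharp. For $L\le3$ the second factor sees both configurations entirely, so every function is a generalized nested product, and the statement fails on sectors with $K\ge2$.

Theorem \ref{t:functions} assumes non-degeneracy or normalization, while Theorem \ref{t:curve} assumes bondwise duality. With none of these assumptions the conjectured list is incomplete.

\begin{proposition}\label{p:counter}
For every $L\ge3$ there is a degenerate nested product which is a self-duality function and which, on the sector $(1,1)$, is not a linear combination of the functions $D_z$.
\end{proposition}

We do not classify the degenerate nested products that are self-dual for the full generator only.

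\section{Proof of Theorem \ref{t:functions}}\label{s:functions}

\subsection{Three lemmas for arbitrary rates}

\begin{lemma}\label{l:rec}
Let $D$ be a nested product and let $n'$ be supported in $\{j+1,\dots,L\}$. Suppose that every $x_{\le j}$ extends to some $x$ with $D(x,n')\ne0$. Then, for $b\in S$,
\[
D(x,n'+b\delta_j)=w(x_{\le j})\,D(x,n'),
\]
where $w$ depends on $n'$ only through $N(n')$. Moreover, $w$ is the product of a function of $x_{\le j-1}$ and a function of $(h_{j-1},x_j)$.
\end{lemma}

\begin{proof}
The factors with $i>j$ are the same in $D(x,n'+b\delta_j)$ and in $D(x,n')$. The remaining factors of $D(x,n')$ are $d_i(x_i,0;h_{i-1},N(n'))$, and they are non-zero by hypothesis. Let $w$ be the product of the quotients of the factors with $i\le j$.
\end{proof}

Let $D$ be a non-degenerate nested product and a self-duality function. Then $\cL D(\cdot,0)=0$, so $D(x,0)=F(N(x))$. After dividing $d_L$ by $F$ we may, and always will, assume that $D(x,0)=1$. By Lemma \ref{l:rec}, $D(x,b\delta_j)$ then depends on $x_{\le j}$ only. The functions $f_j=D(\cdot,\delta_j)$ satisfy
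\begin{equation}\label{one}
\cL f_j=p(f_{j+1}-f_j)+r(f_{j-1}-f_j)
\end{equation}
for $1\le j\le L$, with $f_0=f_1$ and $f_{L+1}=f_L$.

\begin{lemma}\label{l:speed}
Let $f_0=f_1,f_2,\dots,f_J$ be functions on $\Omega_L$ satisfying \eqref{one} for $1\le j<J$, with $f_1$ a function of $x_1$.
\begin{itemize}
\item[(a)] Suppose that $f_1\neq0$ and that the least $a$ with $f_1(a)\ne0$ satisfies $a\ge2$. Let $\dist(x)\le\infty$ be the number of jumps needed to reach $\{x_1\ge a\}$ from $x$. Then $f_j(x)=0$ if $\dist(x)\ge j$, and $f_j(x)\neq0$ if $\dist(x)=j-1$ and $N(x)=a$.
\item[(b)] If $J=L+1$, $f_{L+1}=f_L$ and $f_1(0)=f_1(1)=0$, then all $f_j$ vanish.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{one}, $f_j$ is obtained by applying to $f_1$ a polynomial in $\cL$ of degree exactly $j-1$. We have $\cL^kf_1(x)=0$ if $\dist(x)>k$. If $\dist(x)=k$ and $N(x)=a$, then $\cL^kf_1(x)$ is $f_1(a)$ times a sum, over shortest paths to $a\delta_1$, of products of positive rates. This proves (a).

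For (b), suppose $f_1\ne0$. Since $\dist(a\delta_L)=a(L-1)\ge L$, some $x\in\Omega_{L,a}$ has $\dist(x)=L$. Then (a) gives $f_L(x)=0\ne f_{L+1}(x)$, a contradiction. So $f_1=0$, and then all $f_j$ vanish.
\end{proof}

Let $n^*$ denote the lexicographically largest element of $\Omega_{L,M}$. It is the only one in which no particle can jump to the left.

\begin{lemma}\label{l:lex}
Let $M\ge1$ and let $W$ be a self-duality function on the sector $(N,M)$ such that $\Gamma_iW(\cdot,n)=0$ whenever $i>j(n)$. If $W(\cdot,n^*)=0$, then $W=0$.
\end{lemma}

\begin{proof}
Otherwise let $n\ne n^*$ be lexicographically largest with $W(\cdot,n)\ne0$. Some jump to the left is possible, say $\tilde n=n^{i+1,i}$. Then $W(\cdot,\tilde n)=0$ and $j(\tilde n)\le i$.

If $j(\tilde n)<i$, we have $\Gamma_iW(\cdot,\tilde n)=0$. If $j(\tilde n)=i$, we have $\sum_{k\le i}\Gamma_kW(\cdot,\tilde n)=0$. In either equation the only dual jump to the right leads from $\tilde n$ to $n$, and it has positive rate. All other dual configurations involved are lexicographically larger than $n$. Hence $W(\cdot,n)=0$, a contradiction.
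\end{proof}

\subsection{Conclusion of the proof}
The listed functions are non-degenerate self-dual nested products, by (D1) and (D2): the factor $F$ can be absorbed in $d_L$ and $G$ in $d_1$.

For the converse we show by induction on $M$ that $D=G(M)D_z$ on $\Omega_L\times\Omega_{L,M}$. For $M=0$ this holds with $G(0)=1$. For $M=1$, use (D3) to choose $G(1)$ and $z$ such that $G(1)D_z(\cdot,\delta_1)$ agrees with $f_1$ at $x_1=0$ and $x_1=1$. Then apply Lemma \ref{l:speed}(b) to the difference.

Let $M\ge2$. Let $\cV$ be the linear space of self-duality functions on $\Omega_L\times\Omega_{L,M}$ of the form
\[
W(x,n)=w_{j,n_j}(x_{\le j})\,D_z(x,n-n_j\delta_j),\qquad j=j(n),
\]
with arbitrary functions $w_{j,b}$. By (D2), $D_z$ satisfies the hypothesis of Lemma \ref{l:rec}: extend $x_{\le j}$ by zeros if $z$ is finite, and by $n'$ if $z=\infty$. So $D_z$ is a non-zero element of $\cV$.

The restriction of $D$ also lies in $\cV$. In the non-degenerate case this follows from Lemma \ref{l:rec}, since $G(0),\dots,G(M-1)\ne0$. In the normalized case it follows directly from the induction hypothesis. It therefore suffices to prove that $\dim\cV\le1$.

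Let $0\ne W\in\cV$. A jump across a bond $i>j(n)$ changes neither $x_{\le j}$, $j$ nor $n_j$. So (D1) gives $\Gamma_iW(\cdot,n)=0$ for $i>j(n)$. By Lemma \ref{l:lex}, $W(\cdot,n^*)\ne0$. Since $j(n^*)=1$, we also get $\Gamma_1W(\cdot,n^*)=0$.

Write $n^*=(m,l,n'')$. Then $l=0$ or $m=s$, so the only possible dual jump across the first bond is to the right, at rate $\gamma=c^+(m,l)$. If $\gamma>0$ then $m\ge2$, because $m=1$ would force $s=l=1$.

Put $w=w_{1,m}\neq0$ and $w'=w_{1,m-1}$. Let $d(x_1,x_2)$ and $d'(x_1,x_2)$ be the second factors of $D_z(x,(0,l,n''))$ and $D_z(x,(0,l+1,n''))$. Primed terms are omitted if $\gamma=0$. The product of the factors with $i\ge3$ is common to both functions and is unaffected by jumps across the first bond. By (D2) it is non-zero for suitable $x_3,\dots,x_L$. Cancelling it, we obtain
\begin{equation}\label{two}
\cL_1(wd)=\gamma\,(w'd'-wd)\qquad\text{on }S^2 .
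\end{equation}
Let $a$ be the least integer with $w(a)\neq0$. We claim that $a=0$ if $z$ is finite and $a=m$ if $z=\infty$.

Suppose $z$ is finite and $a\ge1$. Equation \eqref{two} at $(a-1,0)$ gives $\gamma w'(a-1)=0$. At $(a-1,1)$ it then gives $c^-(a-1,1)w(a)=0$, a contradiction.

Suppose $z=\infty$ and $l=0$. Equation \eqref{two} at $(a,0)$ reads $c^+(a,0)w(a)=c^+(m,0)w(a)$. Hence $a=m$.

Suppose $z=\infty$ and $l\ge1$, so that $m=s$. If $a<s$, then \eqref{two} at $(a+1,l-1)$ reads $c^+(a+1,l-1)\,w(a)\,d(a,l)=0$, which contradicts (D2). Hence $a=m$.

Thus $a$ does not depend on $W$. The linear map $W\mapsto w(a)$ is therefore injective, and $\dim\cV\le1$. \qed

\section{Proof of Theorem \ref{t:processes}}\label{s:processes}

Sufficiency follows from the known dualities. For fixed $x,n$, the equation $\Gamma_iD_\infty(x,n)=0$ is a rational identity in $(Q,t)$ for inclusion and in $Q$ for exclusion. So it also holds for $q>1$. Now multiply $D_\infty$ by $((1-t)/(1-Q))^{N(n)}$ and let $Q\to1$. With $t=Q^{\sigma\theta}$ we obtain the classical duality for (ii). With $t=p/r\neq1$ fixed we obtain the duality $\prod_i\tau^{(i-1)n_i}x_i(x_i-1)\cdots(x_i-n_i+1)$ for (iii), and the case $p=r$ follows by continuity. All these functions are non-trivial, non-degenerate nested products.

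We turn to necessity. If $s=1$, the system is of type (i) with $Q=\tau$, or of type (ii). So assume $s\ge2$. Let $D$ be as in the theorem, with $D(x,0)=1$.

\subsection{One dual particle}
Equation \eqref{one} at $x=0$ shows that $A=f_j(0)$ does not depend on $j$. Put $B=f_1(1)-f_1(0)$. Non-triviality and Lemma \ref{l:speed}(b) give $B\ne0$.

Let $\Phi_0=0$ and $\Phi_j=\sum_{i\le j}\tau^{1-i}(f_i-A)$, which is a function of $x_{\le j}$. Summing \eqref{one} gives $\cL\Phi_L=0$ and
\begin{equation}\label{Phi}
\cL\Phi_j=r(\Phi_{j+1}-\Phi_j)-p(\Phi_j-\Phi_{j-1}),\qquad 1\le j<L .
\end{equation}
Thus $\Phi_L=\chi(N(x))$ for some function $\chi$ with $\chi(0)=0$. Put $\psi(h)=\chi(h+1)-\chi(h)$.

For $y\in S^{j-1}$, subtract \eqref{Phi} at $(y,0,0,\dots)$ from \eqref{Phi} at $(y,0,b,\dots)$:
\begin{equation}\label{diff}
c^-(0,b)\,[\Phi_j(y,1)-\Phi_j(y,0)]=r\,[\Phi_{j+1}(y,0,b)-\Phi_{j+1}(y,0,0)] .
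\end{equation}
With $b=1$, descending induction on $j$ gives
\begin{equation}\label{incr}
\Phi_j(y,1)-\Phi_j(y,0)=\psi(N(y)),\qquad 1\le j\le L .
\end{equation}
With $b=2$ and $j=L-1$, \eqref{diff} gives $\psi(h+1)=\lambda\psi(h)$ for $h\le s(L-2)$, where $1+\lambda=c^-(0,2)/r>0$. Hence $\psi(h)=B\lambda^h$ for $h\le2s$.

We next show that $\lambda>0$. On $\Omega_{L,1}$ we have $f_j(\delta_i)=A+B\tau^{j-1}\mathbf 1_{i=j}$, since this solves \eqref{one} and has the right $f_1$. So $\Phi_j(\delta_i)=B$ for $i\le j$. By \eqref{diff} and \eqref{incr},
\[
\Phi_{L-1}(2\delta_{L-1})=\Phi_{L-1}(\delta_{L-2}+\delta_{L-1})=(1+\lambda)B=\chi(2).
\]
Equation \eqref{Phi} for $j=L-1$ at $x=2\delta_{L-1}$ therefore reduces to $c^+(2,0)\lambda=p(1+\lambda)$. Hence $\lambda>0$. From now on put $Q=1/\lambda$ and $\{a\}=\{a\}_\lambda$. Note that $\{a\}=\lambda^{a-1}\{a\}_Q$.

By \eqref{incr}, $f_j(y,1)-f_j(y,0)=\tau^{j-1}\psi(N(y))$, which is non-zero when $N(y)\le2s$. The product form in Lemma \ref{l:rec} then shows that $f_j$ depends only on $(h_{j-1},x_j)$ when $h_{j-1}\le2s$. Extend $x_{\le j}$ by zeros in the identity
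\[
\Phi_j=\chi(N(x))-\sum_{i>j}\tau^{1-i}(f_i-A).
\]
It follows that $\Phi_j$ is a function $\Phi_j(h_j)$ when $h_j\le2s$. By \eqref{incr}, $\Phi_j(h)=B\{h\}$ for $j\ge3$ and $h\le2s$.

At a configuration of mass $h\le2s$ supported to the left of $j$, the left side of \eqref{Phi} vanishes. Taking $j=3$ and then $j=2$ gives $\Phi_2=B\{h_2\}$ and $\Phi_1=B\{h_1\}$. Now \eqref{Phi} for $j=1$ becomes
\begin{equation}\label{gartner}
-\lambda^{a-1}c^+(a,b)+\lambda^ac^-(a,b)=r\lambda^a\{b\}-p\{a\}.
\end{equation}
Equivalently, for some function $\kappa$,
\begin{equation}\label{kappa}
c^+(a,b)=p\{a\}_Q+\kappa(a,b),\qquad c^-(a,b)=r\{b\}+Q\kappa(a,b).
\end{equation}
Since $c^+(0,b)=c^-(a,0)=0$, we have $\kappa(0,b)=\kappa(a,0)=0$.

Conversely, \eqref{gartner} says that the functions $B\{h_j\}$ solve \eqref{Phi} on all of $\Omega_L$. As $\Phi_1$ determines the other $\Phi_j$, we conclude that $\Phi_j=B\{h_j\}$, that is,
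\[
f_j=A+Be_j,\qquad e_j(x)=\tau^{j-1}\lambda^{h_{j-1}}\{x_j\}.
\]
Only the bonds $j-1$ and $j$ act on $f_j$. Equation \eqref{Phi} gives $\cL_jf_j=p(f_{j+1}-f_j)$, and then \eqref{one} gives $\cL_{j-1}f_j=r(f_{j-1}-f_j)$. So $D$ is bondwise for one dual particle.

\subsection{Two dual particles}
Since $B\ne0$, Lemma \ref{l:rec} gives $D(x,\delta_i+\delta_j)=g_i(x_{\le i})f_j(x)$ for $i<j$. Put $U_j=D(\cdot,2\delta_j)$, which is a function of $x_{\le j}$. By the previous paragraph, $D$ satisfies the hypothesis of Lemma \ref{l:lex} for $M=2$. Non-degeneracy therefore forces $U_1\ne0$.

The duality relations at $n=2\delta_1$, $\delta_1+\delta_2$ and $2\delta_2$ are
\begin{align}
\cL_1U_1&=p(1+Q)(g_1f_2-U_1),\label{e1}\\
\cL_1(g_1f_2)&=c^+(1,1)(U_2-g_1f_2)+c^-(1,1)(U_1-g_1f_2),\label{e2}\\
(\cL_1+\cL_2)U_2&=p(1+Q)(g_2f_3-U_2)+c^-(0,2)(g_1f_2-U_2).\label{e3}
\end{align}
In \eqref{e2} the contributions of the second bond have cancelled. At $(x_1,x_2)=(a,0)$, equation \eqref{e1} reads
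\begin{equation}\label{e0}
\{a\}_Q\,[U_1(a-1)-U_1(a)]=(1+Q)\,[Ag_1(a)-U_1(a)] .
\end{equation}
Given $g_1$, this determines $U_1(a)$ from $U_1(a-1)$ for every $a\neq2$. Put $A'=g_1(0)$ and $B'=g_1(1)-g_1(0)$.

\medskip\noindent\textbf{Step 1: $(A',B')\ne(0,0)$.}
Otherwise \eqref{e0} gives $U_1(0)=U_1(1)=0$, and \eqref{e1} at $(1,1)$ gives $U_1(2)=0$. If $A=0$, then \eqref{e0} yields $U_1=0$. If $A\ne0$ and $U_1$ vanishes up to some $a<s$, then \eqref{e0} gives $g_1(a)=0$, and \eqref{e1} at $(a,1)$ gives $U_1(a+1)=0$. So $U_1=0$ in both cases, a contradiction.

\medskip\noindent\textbf{Step 2: $g_j=A'+B'e_j$.}
For $j\le L-2$, no bond acts on both $g_j$ and $f_L$. The duality relation at $\delta_j+\delta_L$, combined with \eqref{one} for $f_L$, therefore gives
\[
f_L\,\big[\cL g_j-p(g_{j+1}-g_j)-r(g_{j-1}-g_j)\big]=0,\qquad g_0=g_1 .
\]
The bracket does not depend on $x_L$, and $f_L\neq0$ for $x_L=0$ or for $x_L=1$. So the bracket vanishes. Thus the functions $\tilde g_j=g_j-A'-B'e_j$ satisfy \eqref{one} for $j\le L-2$, and in particular for $j\le3$. Also $\tilde g_1(0)=\tilde g_1(1)=0$.

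Suppose $\tilde g_1\neq0$, and apply Lemma \ref{l:speed}(a) to it, with $a\ge2$ as there. The product form in Lemma \ref{l:rec} implies
\begin{equation}\label{minor}
g_j(y,0)\,g_j(y',1)=g_j(y,1)\,g_j(y',0)\qquad\text{whenever }N(y)=N(y').
\end{equation}
If $A'\ne0$, take $j=3$, $y=(a-1,0)$ and $y'=(a-2,1)$. Then $g_3(y,0)=g_3(y',0)=A'$. Moreover $g_3(y,1)-g_3(y',1)=\tilde g_3(y,1)\ne0$, because $\dist(y,1)=2$ and $\dist(y',1)=3$. This contradicts \eqref{minor}.

If $A'=0$, then $B'\ne0$. Take $j=4$, $y=(a-2,0,2)$ and $y'=(a-2,1,1)$. We have $\dist(y,0)=\dist(y,1)=4$ and $\dist(y',0)=3$. So $g_4(y,0)=0$, $g_4(y,1)=B'e_4(y,1)\ne0$ and $g_4(y',0)\ne0$. This again contradicts \eqref{minor}.

Hence $\tilde g_1=0$, and so $\tilde g_j=0$ for all $j\le L-1$.

\medskip\noindent\textbf{Step 3: the form of $\kappa$.}
Let $V(a)=v_0+v_1\{a\}+v_2\{a\}\{a-1\}$. Then
\begin{gather*}
V(a+1)-V(a)=\lambda^a\big[v_1+(1+Q)v_2\{a\}\big],\\
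V(a-1)-V(a)+Q\,[V(a+1)-V(a)]=(1+Q)v_2\lambda^{2a-2}.
\end{gather*}
Regard $V$ as a function of $x_i$, and evaluate $\cL_iV$ at $(x_i,x_{i+1})=(a,b)$. By \eqref{kappa},
\begin{equation}\label{quad}
\cL_iV(a,b)-\cL_iV(a,0)=\lambda^a\Big[rv_1\{b\}+(1+Q)v_2\big(r\{a\}\{b\}+\lambda^{a-2}\kappa(a,b)\big)\Big].
\end{equation}
With $g_1(a)=A'+B'\{a\}$, the general solution of \eqref{e0} is $U_1=V$ with $v_0=AA'$, $v_1=(1+\lambda)AB'$ and $v_2$ arbitrary. By \eqref{e1}, the bracket in \eqref{quad} for this $V$ equals $(1+Q)rB\{b\}(A'+B'\{a\})$.

Setting $a=0$ gives $\lambda AB'=BA'$, so $B'\ne0$ by Step 1. What remains is
\[
v_2\big(r\{a\}\{b\}+\lambda^{a-2}\kappa(a,b)\big)=rBB'\{a\}\{b\}.
\]
Hence $v_2\ne0$, and
\begin{equation}\label{prod}
\kappa(a,b)=\kappa_0\,\{a\}_Q\{b\},\qquad \kappa_0=\kappa(1,1).
\end{equation}

\medskip\noindent\textbf{Step 4: a relation between the parameters.}
Evaluate \eqref{e2} at $(x_1,x_2)=(0,a)$. The left side is
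\[
r\{a\}\Big[(A'+B')\big(A+B\tau(\{a\}-1)\big)-A'\big(A+B\tau\{a\}\big)\Big],
\]
a quadratic polynomial in $\{a\}$ with leading coefficient $r\tau BB'$. The right side is $(p+\kappa_0)U_2(0,a)$ plus an affine function of $\{a\}$, and $p+\kappa_0=c^+(1,1)>0$. Since $\{a\}^2=\{a\}+\lambda\{a\}\{a-1\}$, the function $U_2(0,\cdot)$ has the form $V$ above, with
\[
v_2=\lambda r\tau BB'/(p+\kappa_0).
\]
Now subtract \eqref{e3} at $(0,a,0)$ from \eqref{e3} at $(0,a,1)$. The bracket in \eqref{quad} for this $V$, at $b=1$, must equal $(1+Q)r\tau B(A'+\tau B'\{a\})$. Comparing $a=1$ with $a=0$ gives $v_2(r+Q\kappa_0)=r\tau^2BB'$. Hence $\lambda(r+Q\kappa_0)=\tau(p+\kappa_0)$, that is,
\begin{equation}\label{param}
(\tau-1)\kappa_0=(\lambda-1)r .
\end{equation}

\subsection{Conclusion of the proof}
If $\lambda\ne1$, then $\tau\neq1$ by \eqref{param}. With $t=1/\tau$, equations \eqref{kappa}, \eqref{prod} and \eqref{param} give exactly the rates \eqref{rates}. If $s<\infty$, the condition $c^+(1,s)=0$ forces $t=Q^{-s}$. If $s=\infty$, positivity of the rates for large $a$ and $b$ forces $t$ and $Q$ to lie on the same side of $1$, so $t=Q^\theta$ with $\theta>0$. This is case (i).

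If $\lambda=1$, then $c^+(a,b)=a(p+\kappa_0b)$ and $c^-(a,b)=b(r+\kappa_0a)$, with $(\tau-1)\kappa_0=0$. This is case (iii) if $\kappa_0=0$, and case (ii) otherwise. \qed

\section{Proofs for bondwise dualities}\label{s:bond}

Transposition $D(x,n)\mapsto D(n,x)$ preserves bondwise self-duality, generalized nested products and the family $\widetilde P_u$. For exclusion, the involution $\bar x_i=\theta-x_{L+1-i}$ satisfies $c^\pm(\theta-b,\theta-a)=c^\pm(a,b)$, so it exchanges $\cL_i$ and $\cL_{L-i}$. Applied to both variables, it preserves bondwise self-duality and generalized nested products. By Lemma \ref{l:heine} it also preserves the family $\widetilde P_u$, up to rescaling $u$. In Theorems \ref{t:linear} and \ref{t:curve} we may therefore assume
\begin{equation}\label{range}
M\le N\le\Theta-M,\qquad\text{so that }K=M\text{ and }\widetilde P_u=P_u .
\end{equation}

\subsection{Proof of Theorem \ref{t:linear}}
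By (D1), each $E_k$ lies in $\cB_{N,M}$.

\begin{lemma}\label{l:indep}
If $L\ge2$ and \eqref{range} holds, then $E_0,\dots,E_M$ are linearly independent.
\end{lemma}

\begin{proof}
We must show that the polynomials $u\mapsto P_u(x,n)$ span all polynomials of degree at most $M$.

If $M\le s$, take $n=M\delta_1$. The coefficient of $u^k$ in $P_u(x,n)$ is a non-zero multiple of $(Q^{-x_1})_k$, which has degree $k$ in $Q^{-x_1}$. On $\Omega_{L,N}$, the variable $x_1$ takes $1+\min(N,s,\Theta-N,s(L-1))\ge M+1$ values. So these coefficients are independent.

If $M>s$, then $L\ge3$ and we use induction on $L$. Take $n_1=s$ and $x_1=a\in S$. The masses $(N-a,M-s)$ satisfy \eqref{range} on the other $L-1$ sites. So the span contains the product of $\varphi(a,s;u)$, which has degree $a$, with every polynomial of degree at most $M-s$. It thus contains polynomials of each degree $0,\dots,M$.
\end{proof}

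It remains to show that $\dim\cB_{N,M}\le M+1$. Define $\cA:\R^{\Omega_{L,N}}\to\R^{\Omega_{L,N-1}}$ by
\[
\cA f(y)=\sum_{x\in\Omega_{L,N}}\mu(x)\,|D_\infty(x,y)|\,f(x).
\]
By (D2), $\cA f(y)$ is a combination with positive coefficients of the values $f(y+\delta_i)$ with $y_i<s$. The sign of $D_\infty$ is constant on a sector, so (D1) and detailed balance show that $\cA$ commutes with every $\cL_i$. Acting on the first variable, $\cA$ therefore maps $\cB_{N,M}$ to $\cB_{N-1,M}$.

\begin{lemma}\label{l:kernel}
Assume \eqref{range} and $M\ge1$. If $0\neq D\in\cB_{N,M}$ and $\cA D=0$, then $N=M$ and $D(n^*,n^*)\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:lex}, $f=D(\cdot,n^*)$ is non-zero. Let $j$ be the last occupied site of $n^*$ and put $m=n^*_j$. Since $M\le\Theta/2$, we have $j<L$.

In $n^*$ no jump is possible across a bond $i\le j-2$ or $i\ge j+1$, so $\cL_if=0$ for these bonds. Hence $f$ depends only on $(h_{j-1},x_j)$. Let $h$ be the largest value of $h_{j-1}$ on the support of $f$, and put $\nu=N-h$. As $h\le M-m$, we have $\nu\ge m$. Write $f_b$ for the value of $f$ at $(h_{j-1},x_j)=(h,b)$. Here $b$ ranges over the interval
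\[
I=\{b\in S:0\le\nu-b\le s(L-j)\}.
\]

Evaluate $\cA f(y)=0$ at a configuration with $N^-_{j-1}(y)=h$ and $y_j=b$. The terms with $i<j$ vanish, by the maximality of $h$. If $b,b+1\in I$, we get $\beta f_b+\beta'f_{b+1}=0$ with $\beta,\beta'>0$. So the numbers $f_b$ are all non-zero and alternate in sign. If $\nu>s$, then $s\in I$, and the choice $y_j=s$ gives $f_s=0$, which is impossible. Hence $\nu\le s$ and $I=\{0,\dots,\nu\}$.

Now freeze both configurations outside $\{j,j+1\}$. Let $n$ agree with $n^*$ there, and let $x$ have $h$ particles to the left of $j$ and none to the right of $j+1$. Then $D$ restricts to a two-site self-duality function on the sector $(\nu,m)$.

By Lemma \ref{l:lex} with the variables exchanged, such functions form a space of dimension at most $|\Omega_{2,m}|=m+1$. By Lemma \ref{l:indep} this space is spanned by the two-site functions $E_0,\dots,E_m$. Evaluating them at the dual configuration $(m,0)$ shows that $f_b$ is a polynomial in $Q^{-b}$ of degree at most $m$. It changes sign $\nu$ times, so $\nu=m$. Consequently $N=M$, $h=M-m$ and $D(n^*,n^*)=f_m\neq0$.
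\end{proof}

Thus the kernel of $\cA$ on $\cB_{N,M}$ is zero for $N>M$, and has dimension at most one for $N=M$. It follows that
\[
\dim\cB_{N,M}\le\dim\cB_{M,M}\le1+\dim\cB_{M-1,M}=1+\dim\cB_{M,M-1}.
\]
Since $\dim\cB_{N,0}=1$, induction on $M$ gives $\dim\cB_{N,M}\le M+1$. The last sentence of the theorem follows from the invertibility of the Vandermonde matrix. \qed

\subsection{Proof of Theorem \ref{t:curve}}
Each factor of a generalized nested product knows the sector, so sectors can be treated separately. Assume \eqref{range}. The functions $P_u$ are generalized nested products, and so is $E_M$, being a multiple of $D_\infty$.

Conversely, let $D$ be bondwise and a generalized nested product. By Theorem \ref{t:linear}, $D=\sum_{m=0}^Mc_mE_m$. We must show that $(c_m)$ is a multiple of $(u^m)$ for some real $u$, or of $(0,\dots,0,1)$. This is clear for $M\le1$, so let $M\ge2$.

Put $k=\min(s,M-1)$. Then $2k\le2s$ and $2(M-k)\le s(L-2)$, the latter because $L\ge4$ and $2M\le\Theta$. The integer intervals $[k,2s-k]$ and $[M-k,s(L-2)-(M-k)]$ are thus non-empty, and their sum is $[M,\Theta-M]$, which contains $N$. So we can choose $h$ such that $(h,k)$ satisfies \eqref{range} on the first two sites and $(N-h,M-k)$ satisfies it on the last $L-2$ sites.

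Restrict to the pairs with $N_2^-(x)=h$ and $N_2^-(n)=k$. There $P_u=P'_u\otimes P''_{\eta u}$, where $\eta=t^{-2}Q^{-h-k}$ and the primes refer to the two blocks of sites. Therefore
\[
D=\sum_{a=0}^k\ \sum_{b=0}^{M-k}c_{a+b}\,\eta^b\,E'_a\otimes E''_b .
\]
On this set a generalized nested product is a function of the first block times a function of the second. By Lemma \ref{l:indep} both families $(E'_a)$ and $(E''_b)$ are independent. So the Hankel matrix $(c_{a+b})$, which has at least two rows and two columns, has rank at most one.

If $c_0\ne0$, then $c_0c_{a+b}=c_ac_b$ for all admissible $a,b$. This gives $c_m=c_0u^m$ with $u=c_1/c_0$. If $c_0=0$ and the first non-zero coefficient $c_m$ had $m<M$, the matrix would have the non-zero minor $c_{m-1}c_{m+1}-c_m^2$. So in this case $D$ is a multiple of $E_M$. \qed

\subsection{Proof of Proposition \ref{p:counter}}
The one-particle generator is self-adjoint for the weights $\tau^{-j}$. As $L\ge3$, it has real eigenfunctions $1,\xi,\xi'$ that are mutually orthogonal. Put $D(\delta_i,\delta_j)=\xi(i)\xi(j)$, and $D=0$ on all other sectors. Then $D$ is a self-duality function.

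It is also a nested product. Take $d_i=\xi(i)^{x_i+n_i}$, with $0^0=1$, then multiply $d_1$ by the indicator of $N(n)=1$ and $d_L$ by the indicator of $N(x)=1$.

On the sector $(1,1)$, every combination of the $D_z$ has the form $\beta+\beta'\tau^j\mathbf 1_{i=j}$. Suppose this equals $\xi(i)\xi(j)$. Taking the scalar product in $j$ with $\xi'$ gives $\beta'=0$. Taking it with $\xi$ then gives $\xi=0$, a contradiction. \qed

\section{Appendix}

\begin{lemma}\label{l:heine}
For \textup{ASEP}$(q,\theta)$, on a sector with $N+M\ge\Theta$,
\[
P_u(x,n)=(uQ^{\Theta-N-M})_{N+M-\Theta}\;P_{uQ^{\Theta-N-M}}(\bar x,\bar n),\qquad \bar x_i=\theta-x_{L+1-i}.
\]
In particular, $\widetilde P_u$ is a polynomial in $u$ of degree at most $K$ on every sector.
\end{lemma}

\begin{proof}
Heine's transformation \cite[(III.3)]{GR}, in base $Q$, is the identity of power series in $u$
\[
{}_2\varphi_1(\alpha,\beta;\gamma;Q,u)=\frac{(\alpha\beta u/\gamma)_\infty}{(u)_\infty}\;{}_2\varphi_1(\gamma/\alpha,\gamma/\beta;\gamma;Q,\alpha\beta u/\gamma).
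\]
Take $\alpha=Q^{-a}$ and $\beta=Q^{-b}$ with $a,b\in S$, and let $\gamma\to Q^{-\theta}$. In the series on the right, the terms of index $k>\theta$ tend to zero, since their numerator has a double zero and their denominator a simple one. We obtain
\[
\varphi(a,b;u)=\frac{(uQ^{\theta-a-b})_\infty}{(u)_\infty}\,\varphi(\theta-a,\theta-b;uQ^{\theta-a-b}).
\]
The arguments of the factors of $P_u$ satisfy $u_1=u$ and $u_{i+1}=u_iQ^{\theta-x_i-n_i}$, so that $u_{L+1}=uQ^{\Theta-N-M}$. Apply the last identity at each site. The prefactors telescope to $(u_{L+1})_\infty/(u)_\infty$. The new arguments $u_{L+1},u_L,\dots,u_2$ obey the same recursion for $(\bar x,\bar n)$. This proves the formula. The degree bound follows because $P_u(x,n)$ has degree at most $\min(N(x),N(n))$.
\end{proof}

\end{document}
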